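# Classical Wavefunctions from a Relativity Symmetry Contraction: A U(1) Bundle WWGM Formalism and Its Koopman–van Hove Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contraction of the centrally extended Galilean symmetry takes the Tomita representation of quantum mechanics to Koopman–von Neumann mechanics. The central extension and the dynamical phase are both absent from that limit. We formulate the Weyl–Wigner–Groenewold–Moyal (WWGM) formalism on a $U(1)$ bundle, using operators between two representations whose central charges differ by $\mu$, and show that its contraction retains both. For an arbitrary locally integrable, nonnegative potential, the dynamics has a strong limit if and only if $\mu$ converges and the Tomita dynamics has a strong limit. The limit is then the Koopman–van Hove flow of a measure-preserving classical motion, with the classical action as its phase. For smooth, nonquadratic potentials, with singularities of either sign allowed off the trajectories, the error has the exact order $\min\{1,\hbar^2(1+|\mu|)^3\}$. The same construction gives the hybrid quantum–classical wave equation as a strong limit of a unitary quantum evolution.

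## I. Introduction to the Problem of the Classical Phase

The relativity symmetry of a quantum particle is the centrally extended Galilean group $\tilde G(3)$ [2]. In the classical limit its central charge $\lambda$, essentially $1/\hbar$, becomes large. Chew, Kong and Payne [1] trace this contraction through the WWGM formalism. Their formal expansion shows that the Schrödinger equation diverges, while the Tomita representation, whose vectors are Hilbert–Schmidt operators, goes over to Koopman–von Neumann mechanics. The central extension acts trivially in that representation, and the limiting wavefunction has no dynamical phase.

Classical mechanics does have a Hilbert space on which the central extension acts: the square-integrable sections of the prequantum line bundle [3,4]. For the Hamiltonian $h=\frac12|p|^2+V(x)$, these sections evolve by

$$
\partial_t\psi+p\cdot\nabla_x\psi-\nabla V\cdot\nabla_p\psi=i\mu\,\ell\,\psi,\qquad \ell=\tfrac12|p|^2-V, \tag{1}
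$$

where $\mu$ is the charge of the bundle. This is called the Koopman–Schrödinger equation in Refs. [1,5] and the Koopman–van Hove (KvH) equation in Ref. [6]. Ref. [1] takes its generator from the literature, and leaves open the construction of a $U(1)$ bundle version of the WWGM formalism together with its contraction limit.

We give that construction here. The Tomita representation is $\pi_\lambda\otimes\bar\pi_\lambda$, of total charge zero. We replace it by $\pi_{\lambda+\mu}\otimes\bar\pi_\lambda$ and send $\lambda$ to infinity. Its vectors are pure states of a particle and a mirror particle of negative and almost opposite mass. Their Schrödinger equation has a finite limit, which is Eq. (1).

## II. WWGM Formalism as a Bimodule between Two Central Charges

The rigorous theory of the classical limit for mixed states concerns $\mu=0$. It goes back to Lions and Paul [7]. Refs. [8,9] identify the weak limit for forces of bounded variation with repulsive Coulomb singularities, and strong or quantitative results under more regularity are in Ref. [10]. The reading of the Wigner function as a Koopman wavefunction also appears in Ref. [11]. For $\mu\neq0$, Joseph [12] obtains Eq. (1) from JWKB asymptotics at finite $\hbar$. Bondar, Gay-Balmaz and Tronci [6] propose a hybrid version by formal partial quantization.

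Several ingredients of our construction are known. Quantizing a line bundle as a bimodule is an idea found in the work of Hawkins and of Bursztyn [13]. The prequantum flow appears in the Toeplitz calculus on a circle bundle and in its propagators [14]. A phase integrated along classical trajectories is familiar from the theory of quantum fidelity [15]. For a smooth potential and fixed $\mu$, the bare fact of convergence is an Egorov-type statement of that kind, and we do not claim its mechanism as new.

To our knowledge, the following results are new.

1. There is a necessary and sufficient condition for the contraction limit to exist, with no regularity assumed of the potential. Whenever the Tomita dynamics has a strong limit, so does the dynamics of every finite charge, and conversely (Theorem 1).
2. Every such limit comes from classical trajectories that conserve energy and obey $\dot x=p$, even if the potential defines no force. This is part of Theorem 1 and covers $\mu=0$ too.
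3. The error obeys matching upper and lower bounds, uniformly in the charge. The KvH description is valid exactly for $|\mu|=o(\hbar^{-2/3})$ (Theorem 2).
4. The hybrid equation of Ref. [6] is a strong limit of quantum dynamics (Theorem 3).

Secs. III–V set up the representation, the observables and the star product. Sec. VI constructs the classical flow, and Sec. VII proves the main theorem. Sec. VIII treats the error and Sec. IX the hybrid equation.

## III. The Two-Charge Representation

Let $\mathcal H_\lambda$ be $L^2(\mathbb R^n)$ with the operators $X$ and $P=-i\lambda^{-1}\nabla$. Time evolution is generated by

$$
H_\lambda=\lambda\,h(X,P)=-\frac{\Delta}{2\lambda}+\lambda V .
$$

The dimension $n$ is arbitrary, so several particles are included. In the notation of Ref. [1], $\lambda=k^2/2\hbar$; below, $k$ only labels a sequence. Inner products are antilinear in the first argument.

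Given two charges $\lambda_+=a^2$ and $\lambda_-=b^2$, with $a,b>0$, we put

$$
\mu=\lambda_+-\lambda_-,\qquad \hbar=\frac1{ab},\qquad \alpha=\frac1{a(a+b)},\qquad \beta=\frac1{b(a+b)} .
$$

These numbers satisfy

$$
\alpha+\beta=\hbar,\quad a^2\alpha+b^2\beta=1,\quad a^2\alpha^2=b^2\beta^2,\quad a^2\alpha^3+b^2\beta^3=\frac{\hbar}{(a+b)^2}\le\frac{\hbar^2}4 . \tag{2}
$$

Taylor's formula therefore gives, for any vector-valued $C^3$ function $F$ on $[-\beta,\alpha]$,

$$
\big\|a^2F(\alpha)-b^2F(-\beta)-\mu F(0)-F'(0)\big\|\le\frac{\hbar^2}{24}\sup\|F'''\| . \tag{3}
$$

The weights have been chosen to cancel the second derivative.

To a Hilbert–Schmidt operator $A:\mathcal H_{\lambda_-}\to\mathcal H_{\lambda_+}$ with kernel $A(x_+,x_-)$ we assign the wavefunction $\psi=\sigma[A]$, where

$$
\psi(x,p)=\int\check\psi(x,y)\,e^{-ip\cdot y}\,dy,\qquad \check\psi(x,y)=\hbar^nA(x+\alpha y,\,x-\beta y). \tag{4}
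$$

This is Shubin's $\tau$-symbol [16], with the ordering parameter fixed by the charges. At $\mu=0$ it is the Weyl symbol. We have $\|\sigma[A]\|^2=(2\pi\hbar)^n\|A\|_{HS}^2$ and $\sigma[A^*]=\overline{\sigma[A]}$, and we write $\mathrm{Op}=\sigma^{-1}$. We move freely between $\psi$ and $\check\psi$, with $p=-i\nabla_y$ and $y=i\nabla_p$.

Let $z=(x,p)$ and $Z=(X,P)$. The chain rule gives $\hbar\nabla_+=\beta\nabla_x+\nabla_y$ and $\hbar\nabla_-=\alpha\nabla_x-\nabla_y$. Left and right multiplication of $A$ by $Z$ thus become

$$
Z^L=z+\alpha Y,\qquad Z^R=z-\beta Y,\qquad Y=\big(i\nabla_p,\;-i\nabla_x-\mu p\big). \tag{5}
$$

Up to factors of $\pm i$, the components of $Y$ are the covariant derivatives of the connection $d-i\mu\,p\cdot dx$. So $\psi$ is a section of the prequantum bundle of charge $\mu$, already before any limit is taken.

## IV. The Observable Algebra and the Relativity Symmetry on the Bundle

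For a function $f$ on phase space, define $f\star\psi=\sigma[f(Z)A]$ and $\psi\star f=\sigma[Af(Z)]$. Weyl ordering is used, at charge $\lambda_+$ on the left and $\lambda_-$ on the right. The role of the Moyal bracket is played by $\lambda_+f\star\psi-\lambda_-\psi\star f$. We compare it with the prequantum operator

$$
\mathcal L_f=\mu f+\nabla f\cdot Y=\mu\,(f-p\cdot\nabla_pf)+i\{f,\cdot\},
$$

where $\{f,g\}=\nabla_xf\cdot\nabla_pg-\nabla_pf\cdot\nabla_xg$. Eq. (1) reads $i\partial_t\psi=\mathcal L_h\psi$. After a change of gauge, $\mu^{-1}\mathcal L_f$ is the generator quoted in Ref. [1], with $1/\mu$ in place of Planck's constant.

Let $\psi$ be a Schwartz function. For $w\in\mathbb R^{2n}$, the operators $w\cdot z$ and $w\cdot Y$ commute. Polynomials of degree at most two are spanned by the functions $1$, $w\cdot z$ and $(w\cdot z)^2$. Eqs. (2) and (5) therefore give the exact identity

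$$
\lambda_+f\star\psi-\lambda_-\psi\star f=\mathcal L_f\psi\qquad(\deg f\le2). \tag{6}
$$

All generators of $\tilde G(3)$ are of this type. The full relativity symmetry is thus represented by prequantum operators, with central charge $\mathcal L_1=\mu$, for every value of $\hbar$.

Next let $f=\int e^{iw\cdot z}d\nu(w)$ with $\int(1+|w|^3)\,d|\nu|<\infty$. Applying Eq. (3) to $F(s)=e^{iw\cdot z}e^{isw\cdot Y}\psi$ gives

$$
\big\|\lambda_+f\star\psi-\lambda_-\psi\star f-\mathcal L_f\psi\big\|\le\frac{\hbar^2}{24}\int\|(w\cdot Y)^3\psi\|\,d|\nu|(w). \tag{7}
$$

The divergent Schrödinger equation of Ref. [1] corresponds to keeping only the first term on the left.

For fixed $\mu\neq0$, pairing Eq. (7) with $\psi$ shows that, as $\hbar\to0$,

$$
\frac{(2\pi\hbar)^n}{\mu}\Big(\lambda_+\mathrm{Tr}[f(Z)AA^*]-\lambda_-\mathrm{Tr}[f(Z)A^*A]\Big)\longrightarrow\int f\,\Big(|\psi|^2-\mu^{-1}\mathrm{div}(\bar\psi Y\psi)\Big)\,dz .
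$$

The density on the right is the sign-indefinite Clebsch density of Ref. [6]. It appears here as the limit of a difference of two positive quantum densities.

For the dynamics, Eq. (6) shows that $A\mapsto H_{\lambda_+}A-AH_{\lambda_-}$ becomes

$$
G=-\nabla_x\cdot\nabla_y+\tfrac\mu2\Delta_y+\Theta,\qquad \Theta=a^2V(x+\alpha y)-b^2V(x-\beta y). \tag{8}
$$

The operator $\mathcal L_h$ is the same expression with $\Theta$ replaced by $\mu V+y\cdot\nabla V$.

## V. Contraction Limit of the Star Product

A *contraction sequence* is a sequence of charges, labelled by $k$, that all tend to infinity with ratios tending to one. The last condition makes $P^L$ and $P^R$ both tend to $p$. It implies $\hbar\mu\to0$, but allows $\mu$ to be unbounded. We often suppress the label $k$.

Let $\mathcal D$ be the space of $\psi$ with $\check\psi\in C_c^\infty(\mathbb R^{2n})$. It is dense in $L^2$ and closed under products and conjugation. Schur's test gives the uniform bound

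$$
\|\mathrm{Op}\,\psi\|_{op}\le\int\sup_x|\check\psi(x,y)|\,dy\qquad(\psi\in\mathcal D).
$$

Take a contraction sequence of three charges, with operators $A_k:\mathcal H_{\lambda_2}\to\mathcal H_{\lambda_1}$ and $B_k:\mathcal H_{\lambda_3}\to\mathcal H_{\lambda_2}$. Suppose that $\sigma[A_k]\to\phi$ and $\sigma[B_k]\to\psi$ in $L^2$, and that $\sup_k\|A_k\|_{op}<\infty$. We claim that

$$
\phi\in L^\infty\qquad\text{and}\qquad\sigma[A_kB_k]\to\phi\psi\quad\text{in }L^2 . \tag{9}
$$

First let $A_k=\mathrm{Op}\,\phi$ and $B_k=\mathrm{Op}\,\psi$ with $\phi,\psi\in\mathcal D$, and write $\hbar_{ij}=(\lambda_i\lambda_j)^{-1/2}$. Composing kernels, the $(x,y)$ form of $\sigma[A_kB_k]$ is

$$
\Big(\frac{\hbar_{13}}{\hbar_{23}}\Big)^n\int\check\phi\big(x+o(1),y'\big)\,\check\psi\Big(x+o(1),\frac{\hbar_{13}y-\hbar_{12}y'}{\hbar_{23}}\Big)\,dy' .
$$

This has support in a fixed compact set and converges uniformly to the convolution of $\check\phi$ and $\check\psi$ in $y$. That proves Eq. (9) in this case.

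For the general case, note that $\|\sigma[AB]\|$ is at most $1+o(1)$ times either of $\|A\|_{op}\|\sigma[B]\|$ and $\|\sigma[A]\|\,\|B\|_{op}$. The second bound lets us approximate $\phi$ from $\mathcal D$, and gives $\sigma[A_k\mathrm{Op}\,\psi']\to\phi\psi'$ for $\psi'\in\mathcal D$. The first then gives $\|\phi\psi'\|\le\sup_k\|A_k\|_{op}\|\psi'\|$, so $\phi$ is bounded. It also lets us approximate $\psi$ by $\psi'$, which proves the claim.

Thus the operator product contracts to the tensor product of sections, under which charges add. In particular, for $A=\mathrm{Op}\,\psi$ with $\psi\in\mathcal D$, the density operator $AA^*$ contracts to $|\psi|^2$.

A kernel can also be assigned its Weyl symbol at the single charge $\lambda_-=1/\epsilon$. The map $J_k$ from that symbol to the symbol (4) is

$$
\check\psi(x,y)\longmapsto(\hbar/\epsilon)^n\,\check\psi\big(x+\tfrac12(\alpha-\beta)y,\;\hbar y/\epsilon\big).
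$$

It is a multiple of a unitary, and $J_k^{\pm1}\to1$ strongly along a contraction sequence.

## VI. To the Classical Flow for an Arbitrary Potential

In this section and the next we assume only that

$$
0\le V_k\longrightarrow V\quad\text{in }L^1_{loc}(\mathbb R^n).
$$

A constant sequence is the main example. The operators $H_\pm=-\Delta/2\lambda_\pm+\lambda_\pm V_k$ are defined by their quadratic forms on the common domain $\{u\in H^1:V_k^{1/2}u\in L^2\}$. The unitary group to be contracted is

$$
U_k(t)\,\sigma[A]=\sigma\big[e^{-itH_+}Ae^{itH_-}\big].
$$

Replacing $\lambda_+$ by $\lambda_-$ gives the Tomita group $T_k(t)$.

We say that such groups *converge* if they converge strongly for each real $t$. The limit is a weakly measurable unitary group, hence strongly continuous. The convergence is then uniform on bounded time intervals [17].

For the rest of this section, suppose that $T_k$ converges to $T$. All symbols are Weyl symbols at charge $\lambda_-=1/\epsilon$.

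**The flow.** Conjugation by $e^{-itH_-}$ preserves products and operator norms. Hence Eq. (9) gives

$$
T(t)(\phi\psi)=T(t)\phi\cdot T(t)\psi\qquad(\phi\in\mathcal D,\ \psi\in L^2),
$$

with $T(t)\phi$ bounded. The multiplication operators by $\phi\in\mathcal D$ generate the von Neumann algebra $L^\infty(\mathbb R^{2n})$. So conjugation by $T(t)$ is a continuous group of automorphisms of that algebra.

By Mackey's point realization theorem [18], every such group has the form $f\mapsto f\circ\Phi_{-t}$ for a jointly measurable flow $\Phi_t=(x_t,p_t)$ that preserves null sets. Identities involving the flow are understood almost everywhere for each $t$. We obtain $T(t)\psi=\psi\circ\Phi_{-t}$, first on $\mathcal D$ and then on $L^2$ by density. Since $T(t)$ is unitary, $\Phi_t$ preserves Lebesgue measure.

**The energy.** With $X^L=x+\frac\epsilon2y$ and $P^L=p-\frac{i\epsilon}2\nabla_x$, introduce the vectors of operators

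$$
D_k=\big(1,\ 2^{-1/2}P^L,\ V_k(X^L)^{1/2}\big),\qquad D=\big(1,\ 2^{-1/2}p,\ V^{1/2}\big).
$$

Then $\|D\psi\|^2=\int(1+h)|\psi|^2$. Let $Q$ be the Hilbert space with this norm. We need three facts.

(a) For $\phi\in\mathcal D$ we have $D_k\phi\to D\phi$. Indeed $V_k^{1/2}\to V^{1/2}$ in $L^2_{loc}$, and translations are continuous on that space.

(b) The space $\mathcal D$ is dense in $Q$. Any $\psi\in Q$ is the limit of $1_{\{V\le R\}}\psi$ as $R\to\infty$. In the $(x,y)$ form these truncations lie in $L^2\big((1+V)dx;H^1_y\big)$, whose norm dominates that of $Q$. Finite sums of products of test functions are dense in the latter space.

(c) If $\psi_k\rightharpoonup\psi$ weakly and $\|D_k\psi_k\|$ is bounded, then $\psi\in Q$ and $D_k\psi_k\rightharpoonup D\psi$. For each component $j$ and each $\phi\in\mathcal D$, fact (a) gives
$$\langle\phi,D_k^j\psi_k\rangle=\langle D_k^j\phi,\psi_k\rangle\to\langle D^j\phi,\psi\rangle .$$
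By (b), $\mathcal D$ is a core for the self-adjoint multiplication operator $D^j$, and the assertion follows.

Conservation of the quantum energy says that $\|D_kT_k(t)\phi\|=\|D_k\phi\|$. By (a) and (c), $\|DT(t)\phi\|\le\|D\phi\|$ on $\mathcal D$, and by (b) this holds on $Q$. Replacing $t$ by $-t$ turns it into an equality. Therefore

$$
h\circ\Phi_t=h . \tag{10}
$$

The weak convergence in (c) is now accompanied by convergence of norms, so

$$
D_kT_k(t)\phi\longrightarrow DT(t)\phi\quad\text{strongly}\qquad(\phi\in\mathcal D). \tag{11}
$$

This excludes any hidden concentration of kinetic or potential energy. It is what replaces regularity of $V$ below.

**The velocity.** Let $\chi\in C_c^\infty(\mathbb R^n)$ be real, and put $u=T_k(t)\phi$ and $v=T_k(t)\psi$ with $\phi,\psi\in\mathcal D$. Multiplication by $\chi$ preserves the form domain and commutes with the potential. Thus

$$
\frac d{dt}\langle u,\chi(X^L)v\rangle=\tfrac12\langle P^Lu,\nabla\chi(X^L)v\rangle+\tfrac12\langle\nabla\chi(X^L)u,P^Lv\rangle .
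$$

We integrate in time and pass to the limit by Eq. (11). By (b), the result says that
$$\chi(x_t)-\chi(x)=\int_0^tp_s\cdot\nabla\chi(x_s)\,ds .$$
Take $\chi=x_j\chi_0(x/R)$, with $\chi_0=1$ near the origin, and let $R\to\infty$. Since $|p_s|^2\le2h$, dominated convergence gives

$$
x_t=x+\int_0^tp_s\,ds . \tag{12}
$$

Finally $|\ell\circ\Phi_s|\le h$, so the classical action

$$
S_t=\int_0^t\ell\circ\Phi_s\,ds
$$

is finite almost everywhere.

## VII. To the Koopman–van Hove Classical Dynamics

Put $W_k(t)=J_k^{-1}U_k(t)J_k$. This is the same evolution written in Weyl symbols, and it converges exactly when $U_k$ does, to the same limit. With $P$ the momentum at charge $\lambda_-$, we have the identities of forms

$$
\frac{H_+}{\lambda_+}=\Big(\frac{\lambda_-}{\lambda_+}\Big)^2\frac{P^2}2+V_k,\qquad H_--H_+=\mu_k\Big(\frac{\lambda_-}{\lambda_+}\frac{P^2}2-V_k\Big).
$$

The first shows that $\|D_kW_k(t)\psi\|\le C\|D_k\psi\|$, uniformly in $t$ and $k$. The second gives, for $\phi,\psi\in\mathcal D$,

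$$
\langle T_k(t)\phi,W_k(t)\psi\rangle-\langle\phi,\psi\rangle=i\mu_k\int_0^t\ell_k\big(T_k(s)\phi,W_k(s)\psi\big)\,ds, \tag{13}
$$

where

$$
\ell_k(u,v)=\frac{\lambda_-}{2\lambda_+}\langle P^Lu,P^Lv\rangle-\langle V_k(X^L)^{1/2}u,V_k(X^L)^{1/2}v\rangle .
$$

To derive Eq. (13), cancel the right factors $e^{itH_-}$ in the inner product and differentiate. This is legitimate because both remaining vectors are continuous in the common form domain and continuously differentiable in its dual. The integrand is bounded uniformly in $s$ and $k$.

**Sufficiency.** Suppose that $T_k$ converges and $\mu_k\to\mu$. Fix $\psi\in\mathcal D$ and set $v_k(t)=T_k(-t)W_k(t)\psi$. By Eq. (13), the functions $\langle\phi,v_k(t)\rangle$ are uniformly Lipschitz in $t$. Along a subsequence, therefore, $v_k(t)\rightharpoonup v(t)$ for all $t$. Hence $W_k(t)\psi\rightharpoonup T(t)v(t)$.

By (c) and Eq. (10), $v(t)$ is bounded in $Q$, and $D_kW_k(t)\psi\rightharpoonup DT(t)v(t)$. By Eq. (11), the other argument of $\ell_k$ converges strongly. We may thus pass to the limit in Eq. (13):

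$$
\langle\phi,v(t)\rangle=\langle\phi,\psi\rangle+i\mu\int_0^t\!\!\int\bar\phi\,(\ell\circ\Phi_s)\,v(s)\,dz\,ds .
$$

By (b), this holds for all $\phi\in Q$, in particular for square-integrable $\phi$ supported in $\{h\le R\}$. On that set the coefficient $\ell\circ\Phi_s$ is bounded by $R$. Gronwall's inequality then shows that the only solution is $v(t)=e^{i\mu S_t}\psi$.

This limit is independent of the subsequence and has the same norm as $\psi$. So the full sequence converges strongly. By density, the same holds for every $\psi\in L^2$.

**Necessity.** Suppose that $U_k$ converges to $U$. For $\phi,\psi\in\mathcal D$, let $A$ and $B$ be the operators with two-charge symbols $\phi$ and $\psi$, and let $A_t$ and $B_t$ be their evolutions. Then

$$
A_t^*B_t=e^{-itH_-}A^*B\,e^{itH_-}.
$$

Applying Eq. (9) at times $0$ and $t$ gives

$$
T_k(t)(\bar\phi\psi)\longrightarrow\overline{U(t)\phi}\;U(t)\psi .
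$$

The products $\bar\phi\psi$ span a dense subspace, so $T_k$ converges and Sec. VI applies.

By (c) and Eq. (11), the integral in Eq. (13) now converges to

$$
I(t)=\int_0^t\!\!\int\overline{T(s)\phi}\;\ell\;U(s)\psi\,dz\,ds .
$$

The vector $T(s)\phi$ is continuous in $Q$, by Eq. (10). The vector $U(s)\psi$ is bounded in $Q$ and continuous in $L^2$, hence weakly continuous in $Q$. Thus $I'(0)=\int\bar\phi\,\ell\,\psi$.

Since $\ell\neq0$ almost everywhere, fact (b) lets us choose $\phi$, $\psi$ and $t$ with $I(t)\neq0$. The left side of Eq. (13) converges. Dividing by the integral shows that $\mu_k$ converges.

**The equation of motion.** Suppose in addition that $V_k\to V$ in $H^1_{loc}(O)$ on an open set $O$. In Eq. (8),

$$
\Theta=\mu_kV_k(x)+\int_0^1y\cdot\big[a^2\alpha\,\nabla V_k(x+s\alpha y)+b^2\beta\,\nabla V_k(x-s\beta y)\big]ds .
$$

By Eq. (2), this tends to $\mu V+y\cdot\nabla V$ in $L^2_{loc}(O\times\mathbb R^n)$. So $G\phi\to\mathcal L_h\phi$ for every $\phi\in\mathcal D$ whose $x$-support is a compact subset of $O$. We may pass to the limit in $U_k(t)\phi-\phi=-i\int_0^tU_k(s)G\phi\,ds$. It follows that the generator of $U$ agrees with $\mathcal L_h$ on these test functions.

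We have proved the main result.

**Theorem 1.** *Let $0\le V_k\to V$ in $L^1_{loc}(\mathbb R^n)$, and let $(\lambda_+,\lambda_-)$ be a contraction sequence. The groups $U_k$ converge if and only if the charges $\mu_k$ converge and the Tomita groups $T_k$ converge. In that case there is a measure-preserving flow $\Phi_t$, satisfying Eqs. (10) and (12), such that for every $\psi\in L^2(\mathbb R^{2n})$*

$$
T_k(t)\psi\to\psi\circ\Phi_{-t},\qquad U_k(t)\psi\to\big(e^{i\mu S_t}\psi\big)\circ\Phi_{-t},\qquad \mu=\lim\mu_k ,
$$

*in $L^2$, uniformly on bounded time intervals. The second limit solves Eq. (1) weakly over every open set on which $V_k\to V$ in $H^1_{loc}$.*

In particular, every strong classical limit theorem for density operators in this setting extends to all finite charges, with no loss of regularity.

As an application, take the class of Ref. [9]. There $V$ is the sum of repulsive Coulomb pair potentials and a bounded, locally Lipschitz $V_b$ with $\nabla V_b\in BV_{loc}$ and $|\nabla V_b|\le C(1+|x|)$. Let $\rho$ be a smooth probability density with compact support away from the singular set. Theorem 2.1 and Sec. 3.2 of Ref. [9] apply to the mixture of coherent states with weight $\rho$. They state that its Husimi function at time $t$ converges weakly to $\rho$ transported by the regular Lagrangian flow. That flow is invertible and preserves measure [8,19].

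The normalized Weyl symbols tend to $\rho$ in $L^2$ at time zero, keep their norm, and have the same weak limits as the Husimi functions. They therefore converge strongly at time $t$. Such $\rho$ span a dense subspace, and negative times follow by taking adjoints, so $T_k$ converges. Adding a constant to $V$ only changes a convergent phase. Theorem 1 thus gives the KvH limit for this whole class, whenever $\mu_k$ converges.

## VIII. The Accuracy of the Contraction

Now let $V$ be real and smooth on an open set $\Omega\subset\mathbb R^n$ whose complement is null. No lower bound or growth condition is imposed. Let $H_\pm$ be any self-adjoint extensions of the Schrödinger operators on $C_c^\infty(\Omega)$.

Fix $t_*>0$ and $\psi\in C_c^\infty(\Omega\times\mathbb R^n)$. Assume that all trajectories from the support of $\psi$ exist and remain in $\Omega\times\mathbb R^n$ for $0\le t\le t_*$. They sweep out a compact set $K$. Along a contraction sequence, put

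$$
\Psi_\mu(t)=\big(e^{i\mu S_t}\psi\big)\circ\Phi_{-t},\qquad E_k=\sup_{0\le t\le t_*}\|U_k(t)\psi-\Psi_{\mu_k}(t)\| .
$$

**Approximate solutions.** Choose a smooth cutoff $\chi(\hbar y)$, with $\chi=1$ near the origin. Take its support so small that $x+\alpha y$ and $x-\beta y$ stay in a compact subset of $\Omega$ when $x$ lies in the projection of $K$. On that support, Eq. (2) gives

$$
\Theta=\mu V+y\cdot\nabla V+\gamma\,\nabla^3V(x)[y]^3+O(\hbar^3|y|^4),\qquad \gamma=\frac{\hbar}{6(a+b)^2}\sim\frac{\hbar^2}{24} .
$$

Let $u(s)$, for $0\le s\le\tau\le t_*$, be a smooth family supported in $K$. Suppose that its phase space derivatives of order $j\le4$ are $O(M^j)$, where $1\le M\le1/\hbar$. Then $\chi u$ has a kernel in $C_c^\infty(\Omega\times\Omega)$, so the generator acts on it by Eq. (8).

The Taylor remainder contributes $O(\hbar^3M^4)$. So does the commutator of $\chi(\hbar y)$ with the derivative terms in Eq. (8). Indeed, its coefficients are $O(\hbar+\hbar|\mu|)=O(1)$ and are supported where $1\le C\hbar^3|y|^3$. Also $\|(1-\chi)u\|=O(\hbar^4M^4)$. Duhamel's formula therefore gives

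$$
U_k(\tau)u(0)-u(\tau)=-i\int_0^\tau U_k(\tau-s)\,\chi\,r(s)\,ds+O\big((\tau+\hbar)\hbar^3M^4\big), \tag{14}
$$

where

$$
r=\big(\mathcal L_h+\gamma\nabla^3V[y]^3-i\partial_s\big)u .
$$

For $u=\Psi_\mu$ and $M=1+|\mu|$, we have $r=\gamma\nabla^3V[y]^3u=O(\hbar^2M^3)$. Together with $E_k\le2\|\psi\|$, this gives the upper bound in Eq. (15) below.

For the lower bound, assume that $\nabla^3V(x)\neq0$ at some point $(x,p)$ where $\psi\neq0$. By passing to subsequences, it is enough to treat two cases.

**Convergent charge.** Let $\mu_k\to\mu$, and let $U$ denote the KvH propagator. Divide Eq. (14) by $\gamma$, and apply the upper bound to the data $\nabla^3V[y]^3\Psi_\mu(s)$. We find

$$
\gamma^{-1}\big(U_k(\tau)\psi-\Psi_{\mu_k}(\tau)\big)\longrightarrow-i\int_0^\tau U(\tau-s)\,\nabla^3V[y]^3\,\Psi_\mu(s)\,ds .
$$

The derivative of the right side at $\tau=0$ is $-i\nabla^3V[y]^3\psi$. This is not zero, because $\check\psi$ is analytic in $y$. Hence $E_k\ge c\hbar^2$.

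**Divergent charge.** Let $|\mu_k|\to\infty$, and define

$$
q_t=\big[\nabla_p(S_t\circ\Phi_{-t})\big]\circ\Phi_t,\qquad \vartheta_t=\int_0^t\nabla^3V(x_s)[q_s]^3\,ds .
$$

Since $S_t=t\ell+O(t^2)$, we have $q_t=tp+O(t^2)$ and

$$
\vartheta_t=\tfrac14t^4\,\nabla^3V(x)[p]^3+O(t^5),
$$

with the same estimates for all phase space derivatives. For a small fixed $\tau_0$, choose

$$
\tau=\tau_0\min\{1,(\hbar^2|\mu|^3)^{-1/4}\},\qquad M=|\mu|\tau,\qquad u(t)=\big(e^{i\mu S_t+i\gamma\mu^3\vartheta_t}\psi\big)\circ\Phi_{-t}.
$$

Then $M\to\infty$, $\hbar M\to0$, and $\tau\ge\hbar$ for large $k$. For $t\le\tau$, the additional phase and its phase space derivatives are bounded, so Eq. (14) applies.

As $y=i\nabla_p$, we have

$$
\nabla^3V[y]^3u=-\mu^3\big((\partial_t\vartheta_t)\circ\Phi_{-t}\big)u+O(M^2),
$$

$$
(\mathcal L_h-i\partial_t)u=\gamma\mu^3\big((\partial_t\vartheta_t)\circ\Phi_{-t}\big)u .
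$$

The leading terms cancel in $r$, leaving $r=O(\hbar^2M^2)$. Thus

$$
\|U_k(\tau)\psi-u(\tau)\|\le C\tau\hbar^2M^3\big(M^{-1}+\hbar M\big)=o(\hbar^2|\mu|^3\tau^4).
$$

On the other hand, $\nabla^3V(x)[p]^3\psi$ is not identically zero. For small $\tau_0$, therefore,

$$
\|u(\tau)-\Psi_\mu(\tau)\|=\big\|(e^{i\gamma\mu^3\vartheta_\tau}-1)\psi\big\|\ge c\,\hbar^2|\mu|^3\tau^4=c\,\tau_0^4\min\{1,\hbar^2|\mu|^3\}.
$$

This completes the lower bound.

**Theorem 2.** *Under the assumptions of this section, there are constants $c,C>0$ such that, for large $k$,*

$$
c\min\{1,\hbar^2(1+|\mu_k|)^3\}\le E_k\le C\min\{1,\hbar^2(1+|\mu_k|)^3\}. \tag{15}
$$

*The condition on $\nabla^3V$ is needed only for the lower bound. Under that condition, $E_k\to0$ if and only if $\mu_k=o(\hbar^{-2/3})$.*

This covers many-body Coulomb systems with charges of either sign. By density, for convergent $\mu_k$ the strong limit holds for all $L^2$ data supported on trajectories that stay regular up to time $t_*$. The exponent $2/3$ comes from the cubic Moyal term, as it does in the long-time Egorov theorem of Ref. [20].

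## IX. To the Hybrid Quantum–Classical Dynamics

Let $V(x)$ now be a smooth Hermitian $N\times N$ matrix, bounded together with its derivatives up to order three. Couple the particle and its mirror partner to one $N$-level system through

$$
-\frac{\Delta_+}{2\lambda_+}+\frac{\Delta_-}{2\lambda_-}+\lambda_+V(x_+)-\lambda_-V(x_-)\qquad\text{on }L^2(\mathbb R^{2n};\mathbb C^N). \tag{16}
$$

This is a bounded perturbation of a polynomial Fourier multiplier, so it is essentially self-adjoint on Schwartz functions. Pairs of opposite mass were used to engineer classical subsystems by Tsang and Caves [21].

Applying Eq. (4) to each component turns Eq. (16) into Eq. (8) with a matrix $\Theta$. If $\mu_k\to\mu$, Eq. (3) gives, for Schwartz $\Upsilon$,

$$
G\Upsilon\longrightarrow\mathcal L_h\Upsilon=\big(-\nabla_x\cdot\nabla_y+\tfrac\mu2\Delta_y+\mu V+y\cdot\nabla V\big)\Upsilon .
$$

Let $\mathcal N=-\Delta_x-\Delta_y+|x|^2+|y|^2$. Then $\|\mathcal L_h\Upsilon\|\le C\|\mathcal N\Upsilon\|$. As a form, $[\mathcal L_h,\mathcal N]$ is a sum of products of at most two of the operators $x,y,\nabla_x,\nabla_y$, with constants, $\nabla V$ or $\nabla^2V$ as coefficients. It is therefore bounded by $C\mathcal N$.

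Nelson's commutator theorem now shows that $\mathcal L_h$ is essentially self-adjoint on Schwartz functions. Convergence of generators on a common core implies strong convergence of the groups [17]. We obtain the following.

**Theorem 3.** *Along a contraction sequence with $\mu_k\to\mu$, the evolutions generated by Eq. (16), written in the symbols (4), converge strongly, uniformly on bounded time intervals. The limit is the unitary group solving*

$$
i\partial_t\Upsilon=i\{h,\Upsilon\}+\mu\,(h-p\cdot\nabla_ph)\Upsilon,\qquad h=\tfrac12|p|^2+V(x).
$$

For $\mu>0$ this is the hybrid wave equation of Ref. [6], with Planck constant $1/\mu$ for the subsystem that remains quantum.

## X. Conclusions

The $U(1)$ bundle form of the WWGM formalism is the bimodule between two central charges. It carries the extended Galilean symmetry exactly, and its contraction gives the prequantum operators and the Koopman–van Hove equation. The Koopman–von Neumann limit of Ref. [1] is the sector of charge zero. For nonnegative, locally integrable potentials, the limits in all sectors exist or fail together, and their existence alone forces a deterministic motion with the action as its phase.

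Theorem 1 reduces the existence question to the Tomita dynamics, but does not decide it for every potential. Attractive singularities are treated only in Theorem 2, on trajectories that avoid them. Theorem 3 uses a partner of negative mass, so it does not justify the hybrid equation as an approximation to an ordinary molecule.
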